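\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bk}{\mathbf k}
\newcommand{\by}{\mathbf y}
\newcommand{\TV}{d_{TV}}
\DeclareMathOperator{\Law}{Law}
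\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\title{Exponential ergodicity in total variation for stochastic heat systems with H\"older noise coefficients of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long time behaviour of systems of stochastic heat equations on the circle, driven by multiplicative space--time white noise, is investigated. The noise coefficient is an invertible matrix that is H\"older continuous of an arbitrary order $\beta>0$, and the drift is dissipative but only measurable. The transition probabilities are shown to be H\"older continuous in the initial condition with respect to total variation. They converge exponentially fast, in the same distance, to a unique invariant measure, and the Markov semigroup has a spectral gap on a weighted space of measurable functions. Exponential ergodicity of such systems was previously known for $\beta>3/4$, in a Wasserstein distance. The proof combines a generalised coupling with a cluster expansion, in which controls acting on regions of additive noise screen off the irregular coefficient.
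\end{abstract}

\paragraph{Keywords:} generalised coupling; stochastic heat equation; strong Feller property; cluster expansion.
\paragraph{AMS Subject Classification:} \textit{Primary:} 60H15, 37L40 \textit{Secondary:} 60J35, 37A25

\section{Introduction}
This work is concerned with the statistical equilibrium of reaction--diffusion systems in which the strength of a space--time white noise depends irregularly on the state. For a finite dimensional diffusion with a H\"older continuous, invertible noise coefficient, the transition probabilities depend continuously on the starting point in total variation, and a Lyapunov function then gives exponential convergence to equilibrium. The size of the H\"older exponent plays no role. We show that the same is true for systems of stochastic heat equations in one space dimension.

For Lipschitz coefficients the strong Feller property goes back to Peszat and Zabczyk \cite{PZ}, whose proof differentiates the solution with respect to its initial condition. For a single equation, Mueller \cite{Mu} constructed a successful coupling by means of the comparison principle. Neither tool is available for a system with H\"older coefficients. Even for a single equation, the pathwise uniqueness theorem of Mytnik and Perkins \cite{MP} requires an exponent $\beta>3/4$, and below $3/4$ uniqueness can fail when the coefficient vanishes somewhere \cite{MMP}.

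A method which needs neither derivatives nor an order is that of \emph{generalised coupling} \cite{HMS,BKS}. Our starting point is the form given to it by Carigi, Br\"ocker and Kuna \cite{CBK} for a two--layer quasi--geostrophic model. A control added to one part of the noise cancels a discrepancy, including its effect on degrees of freedom that the control does not act on. The control is paid for in the Cameron--Martin norm, and a Harris theorem yields a spectral gap. Kulik and Scheutzow \cite{KS} showed that generalised couplings can handle H\"older coefficients in delay equations. Building on this, Han \cite{Han1} proved weak well--posedness and exponential ergodicity in a Wasserstein distance for stochastic heat equations with nondegenerate noise and $\beta>3/4$. This is the closest predecessor of our result.

Han has since extended uniqueness in law, first to $\beta>2/3$ \cite{Han2} and then, for the equation without drift, to every $\beta>0$ \cite{Han3}. Uniqueness in law compares solutions with the same initial condition and does not decide whether different initial conditions are forgotten. To our knowledge, for general systems with $\beta\le 3/4$ neither the strong Feller property nor uniqueness of the invariant measure has been established. We prove both, together with an exponential rate in total variation.

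The difficulty is that two solutions which differ, however slightly, have different quadratic variations, and no Girsanov transformation can account for this. We therefore use controls twice. A first control removes the difference of the initial conditions. It leaves two equations whose noise coefficients differ only at early times. To compare these, we divide space--time into cells which shrink towards the final time, and expand over connected clusters of cells. Each cluster is surrounded by a corridor in which the noise is additive. A second control, supported in the corridor, reproduces the whole influence of the cluster on its exterior. The cost of this control, measured by the logarithm of a determinant, is proportional to the number of cells in the cluster, and this makes the expansion converge.

Some ingredients are classical. Freezing the coefficient and perturbing is the method of Stroock and Varadhan \cite{SV}; see \cite{BP} for its use with SPDEs. The resummation over clusters follows the pattern of constructive field theory \cite{GJS}. Bounding a sum of quadratic costs by a log--determinant is a device from least squares estimation \cite{LW}.

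\paragraph{Overview of the results}
Let $\T=\R/\mathbb Z$ and $d\ge1$. In Section~\ref{sec:model} we introduce the system
\begin{equation}\label{eq:she}
\partial_tu=\partial_x^2u+f(u)+\sigma(u)\dot W,\qquad u(t,x)\in\R^d,\quad x\in\T,
\end{equation}
and its transition probabilities $P_t$. Section~\ref{sec:method} treats a general stochastic integral whose integrand depends on its own past. Under Assumption~A, which asks for a control (A1), causality (A2) and a H\"older coefficient (A3), Theorem~\ref{thm:series} gives an expansion whose bounds involve only the supremum of the observable. Section~\ref{sec:gap} applies this to \eqref{eq:she}, with the following outcome.

\begin{mainthm}[see Section~\ref{sec:gap} for the full statement]
Let $\sigma$ be bounded, invertible and locally $\beta$--H\"older for some $\beta\in(0,1]$, and let $f$ be measurable, locally bounded and dissipative. Then $u_0\mapsto P_t(u_0,\cdot)$ is locally H\"older continuous in total variation, of every order $\alpha<\beta/2$. There is a unique invariant measure $\mu_*$, and
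\[
\TV(P_t(u_0,\cdot),\mu_*)\le C(1+\|u_0\|)e^{-ct}.
\]
\end{mainthm}

Theorem~\ref{thm:series} also yields uniqueness in law. In view of \cite{Han3} we claim no novelty for this. We include the argument because we need it for systems, together with the convergence of a particular approximation.

\section{The stochastic heat system}\label{sec:model}
\subsection{Setting and notation}
The state space is $\cE=C(\T;\R^d)$ with the supremum norm $\|\cdot\|$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|_2$ for $L^2$ norms, and $\pr_\delta$ for the nearest point projection of $\R^d$ onto $\{|y|\le\delta\}$. The class $C_b^\infty$ consists of the smooth functions that are bounded with all their derivatives. We make the following hypotheses.
\begin{itemize}
\item[\textbf{H1}] $\sigma:\R^d\to\R^{d\times d}$ is bounded and locally $\beta$--H\"older, with $\beta\in(0,1]$.
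\item[\textbf{H2}] $\sigma(y)$ is invertible for every $y$.
\item[\textbf{H3}] $f:\R^d\to\R^d$ is Borel and locally bounded, and there are $\lambda,K,q>0$ with
$\langle f(y+y'),y\rangle\le-\lambda|y|^2+K(1+|y'|)^q$ for all $y,y'$.
\end{itemize}
Hypothesis H3 holds for $f(y)=-ry$ with any $r>0$, for $f(y)=y-|y|^2y$, and for bounded Borel perturbations of these.

\subsection{The noise and the heat kernel}
Let $W$ be an $\R^d$--valued space--time white noise with respect to a filtration $(\cF_t)$, with integrals in the sense of \cite{Wa}. Points of space--time are written $z=(t,x)$, and $t(z)=t$. With $p$ the heat kernel of $\partial_x^2$ on $\T$, set
\[
p_z(z')=p(t-t',x-x')\mathbf 1_{t'<t},\qquad
\varrho(z,z')=\max\{|t-t'|^{1/2},\operatorname{dist}(x,x')\}.
\]
For times in $[0,1]$ we have the standard estimates
\begin{equation}\label{eq:kernel}
\|p_z-p_{z'}\|_2^2\le C\varrho(z,z'),\qquad
\int_{\varrho(z,z')\ge\ell}|\partial_xp_z(z')|^2\,dz'\le C\ell^{-1}.
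\end{equation}
The first contains $\|p_z\|_2^2\le C\sqrt t$. The second follows from $|\partial_xp_z(z')|\le C\varrho(z,z')^{-2}$, since a ball of radius $\ell$ has volume at most $C\ell^3$. By \eqref{eq:kernel}, the Burkholder inequality and Kolmogorov's criterion, a predictable matrix field with $|S|\le L$ satisfies, for $T\le1$ and $n\ge1$,
\begin{equation}\label{eq:sup}
\E\sup_{t(z)\le T}\Big|\int p_zS\,dW\Big|^n\le C_nL^nT^{n/5}.
\end{equation}

\subsection{Solutions of the stochastic heat system}
A weak solution of \eqref{eq:she} is a continuous adapted field, defined on some filtered space carrying $W$, such that
\[
u(z)=e^{t\partial_x^2}u_0(x)+\int p_zf(u)\,dz'+\int p_z\sigma(u)\,dW .
\]
\begin{theorem}\label{thm:solutions}
Assume H1--H3. For each $u_0\in\cE$ there is a global weak solution, its law is unique, and these laws form a Markov family. Moreover:
\begin{itemize}
\item[(a)] Let $U\in C([0,T];\cE)$ and $\delta>0$. A process which solves \eqref{eq:she} up to the time $T\wedge\inf\{t:\|u(t)-U(t)\|\ge\delta\}$ has, when stopped at that time, the law of the solution stopped in the same way.
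\item[(b)] There is $K_V$ with $\E\|u(t)\|\le e^{-\lambda t}\|u_0\|+K_V$ for all $u_0$ and $t\le1$.
\end{itemize}
\end{theorem}
The proof is in Section~\ref{sec:nearly}. We put $P_t(u_0,\cdot)=\Law u(t)$ and denote the Markov semigroup by $\cP_t$.

\section{Methodology}\label{sec:method}
\subsection{Total variation and Harris' theorem}
For probability measures let $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. Given $V\ge0$, let $\|F\|_V=\sup|F|/(1+V)$. We use Harris' theorem in the following form; see \cite{HM} and \cite[Theorem~1.5]{HMS}.

\begin{theorem}\label{thm:harris}
Let $\cP$ be a Markov operator on a Polish space, with kernel $P$, and let $V\ge0$ be measurable with $\cP V\le aV+K_V$ for some $a<1$. Suppose that for every $R$ there is $\varepsilon>0$ such that $\TV(P(u,\cdot),P(u',\cdot))\le1-\varepsilon$ whenever $V(u),V(u')\le R$. Then there is a unique invariant probability measure $\mu_*$, it integrates $V$, and for some $C$ and $\rho<1$
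\[
\|\cP^nF-\mu_*(F)\|_V\le C\rho^n\|F-\mu_*(F)\|_V .
\]
\end{theorem}

\subsection{Framework for controlled stochastic integrals}
Let $D$ and $\Gamma$ be disjoint Borel subsets of $\Lambda=[0,2]\times\T$. Let $S$ be a bounded predictable $d\times d$ matrix field with $S=I$ outside $D$. In particular the noise is additive on $\Gamma$, which is where the control will act. For $\phi\in L^2(\Lambda;\R^{N\times d})$ put
\[
X(\phi)=\int\phi S\,dW,\qquad
X^s(\phi)=\int_{t\le s}\phi S\,dW+\int_{t>s}\phi\,dW .
\]
Thus $X^0(\phi)$ is Gaussian and $X^2(\phi)=X(\phi)$. Fix $\gamma\in(0,1)$. We write $\|b\|_{C^\gamma}$ for the sum of the supremum and the H\"older seminorm of a function on $\R^d$. If $B$ also depends on $z$, then $\|B\|_{C^\gamma}=\sup_z\|B(z,\cdot)\|_{C^\gamma}$.

\paragraph{Assumption A.}
We are given $\phi\in L^2(\Lambda;\R^{N\times d})$ and, for $z\in D$, the following objects, all jointly Borel in $z$ and their arguments.
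\begin{itemize}
\item[\textbf{A1}] A control $\kappa_z\in L^2(\Gamma;\R^{d\times d})$, vanishing at times $\le t(z)$, such that
\[
\phi(z)=\int_\Gamma\phi(z')\kappa_z(z')\,dz',\qquad\int_D\|\kappa_z\|_2^2\,dz<\infty .
\]
\item[\textbf{A2}] A kernel $\psi_z\in L^2(\Lambda;\R^{d\times d})$ with $\|\psi_z\|_2\le L$, vanishing outside $D$ and at times $\ge t(z)$. Further, a smooth map $v_z:\R^N\to\R^d$ with bounded derivatives of all positive orders, which depends only on those coordinates whose rows of $\phi$ vanish at times $\ge t(z)$.
\item[\textbf{A3}] A function $B(z,\cdot)$ from $\R^d$ to the symmetric matrices such that, for some $\varepsilon\ge0$ and all $z\in D$,
\[
SS^\top(z)=I+B\big(z,X(\psi_z)+v_z(X(\phi))\big)+e(z),\qquad\E|e(z)|\le\varepsilon .
\]
\end{itemize}
Condition A1 says that a kick to the noise at $z$ has the same effect on the observed vector $X(\phi)$ as a later shift of the noise in $\Gamma$. The operator $\cK h=\int_D\kappa_zh(z)\,dz$ is Hilbert--Schmidt from $L^2(D;\R^d)$ to $L^2(\Gamma;\R^d)$. We define the \emph{cost} of the control as
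\[
\cI=\log\det(I+\cK\cK^*).
\]
Let $D_n$ be the set of $\bz=(z_1,\dots,z_n)\in D^n$ whose times satisfy $t_1>\dots>t_n$, and put $t_0=2$. The main result of this section is the following.

\begin{theorem}\label{thm:series}
There is $M=M(d,\gamma,L)\ge1$ with the following property. Let Assumption~A hold and let $G\in C_b^\infty(\R^N)$. For $n\ge0$ and almost every $\bz\in D_n$ there are multilinear forms $\cT_n(\bz;b_1,\dots,b_n)$ on matrix valued $C^\gamma$ functions, determined by $G,\phi,\psi,v$ alone, and numbers $w_n(\bz)$, such that
\begin{equation}\label{eq:terms}
|\cT_n(\bz;b_1,\dots,b_n)|\le\|G\|_\infty w_n(\bz)\prod_j\|b_j\|_{C^\gamma},\qquad
\int_{D_n}w_n\le e^{\cI}M^n .
\end{equation}
If $\|B\|_{C^\gamma}\le1/(2M)$, then
\[
\Big|\E G(X(\phi))-\sum_{n\ge0}\int_{D_n}\cT_n\big(\bz;B(z_1,\cdot),\dots,B(z_n,\cdot)\big)\,d\bz\Big|
\le2M\varepsilon e^{\cI}\|G\|_\infty .
\]
\end{theorem}

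Neither the dimension $N$ nor any derivative of $G$ or $v_z$ enters these bounds. The proof rests on three lemmas. We write $\phi_i(z)$ for the $i$-th column of $\phi(z)$ and $\partial_a$ for the derivative in the direction $a$.

\begin{lemma}\label{lem:ito}
For every $\phi\in L^2(\Lambda;\R^{N\times d})$, $G\in C_b^\infty(\R^N)$ and $s\le2$,
\begin{multline*}
\E G(X^s(\phi))=\E G(X^0(\phi))\\
+\frac12\int_{D\cap\{t<s\}}\sum_{i,l}\E\big[(SS^\top-I)_{il}(z)\,(\partial_{\phi_i(z)}\partial_{\phi_l(z)}G)(X^{t}(\phi))\big]\,dz .
\end{multline*}
\end{lemma}
\begin{proof}
Let $G_t(y)=\E G(y+\int_{t'>t}\phi\,dW)$. Then $\partial_tG_t=-\frac12\int_\T\sum_i\partial^2_{\phi_i(t,x)}G_t\,dx$ for almost every $t$. Apply It\^o's formula to $G_t(\int_{t'\le t}\phi S\,dW)$ and use that the noise after time $t$ is independent of $\cF_t$.
\end{proof}

\begin{lemma}\label{lem:lp}
Let $\xi$ be a standard Gaussian vector in $\R^d$. There are linear maps $b\mapsto b^{(k)}$ from $C^\gamma$ to $C_b^\infty$, and $C_1\ge1$, such that
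\[
b(y)=\sum_{k\ge0}\E\,b^{(k)}(y+2^{-k}\xi),\qquad\|b^{(k)}\|_\infty\le C_12^{-\gamma k}\|b\|_{C^\gamma}.
\]
\end{lemma}
\begin{proof}
Take a smooth dyadic partition of unity $(\vartheta_k)$ in frequency. Define $b^{(k)}$ by the multiplier $\vartheta_k(\omega)\exp(|2^{-k}\omega|^2/2)$. For $k\ge1$ its kernel is a fixed Schwartz function of mean zero, rescaled to length $2^{-k}$, which gives the bound.
\end{proof}

The third lemma shares out the available Gaussian variance among the points $z_1,\dots,z_n$. Fix $\bz\in D_n$ and $\bk\in\mathbb N_0^n$. Let $\cY_j=L^2(\Gamma;\R^d)\oplus\R^{dj}$, viewed as a subspace of $\cY_{j+1}$, and for $z\in D$ let
\[
\Theta_j(z)=\big(\kappa_z,2^{k_1}\psi_{z_1}(z),\dots,2^{k_j}\psi_{z_j}(z)\big):\R^d\to\cY_j .
\]
Define recursively, on $\cY_{j-1}$ and for $s\le t_{j-1}$,
\begin{gather*}
C_j(s)=I+\int_{D\cap\{t>s\}}\Theta_{j-1}\Theta_{j-1}^*\,dz-\sum_{i<j}R_i,\\
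a_j=C_j(t_j)^{-1/2}\Theta_{j-1}(z_j),\qquad
R_j=\tfrac12C_j(t_j)^{1/2}\pi_jC_j(t_j)^{1/2}.
\end{gather*}
Here $\pi_j$ is the orthogonal projection onto the range of $a_j$, and $R_j$ is extended by zero to the larger spaces.

\begin{lemma}\label{lem:det}
The operators $C_j(s)$ are positive and invertible, and
\begin{equation}\label{eq:share}
\sum_{j\le n}R_j\le I+\int_{D\cap\{t>t_n\}}\Theta_n\Theta_n^*\,dz .
\end{equation}
For every $\eta>0$,
\begin{equation}\label{eq:det}
\int_{D_n}\prod_{j\le n}|a_j|^2\,d\bz\le e^{\eta\cI}\eta^{-n}\prod_{j<n}(2+2L^24^{k_j})^{d\eta}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\psi_{z_j}$ vanishes after time $t_j$, we have $C_{j+1}(t_j)=(C_j(t_j)-R_j)\oplus I$. Also $R_j\le\frac12C_j(t_j)$, and $C_{j+1}(s)$ increases as $s$ decreases. Positivity and invertibility follow by induction, and \eqref{eq:share} is the inequality $C_{n+1}(t_n)\ge0$.

Each $C_j(s)-I$ is of trace class. Put $J_j(s)=\det C_j(0)/\det C_j(s)\ge1$. As a function of $s$ this involves only $z_1,\dots,z_{j-1}$. By Jacobi's formula, $(\log J_j)'(t_j)$ is the integral of $|a_j|^2\mathbf 1_D(z_j)$ over the space coordinate of $z_j$. Hence
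\begin{equation}\label{eq:step1}
\int_{D\cap\{t_j<t_{j-1}\}}|a_j|^2J_j(t_j)^\eta\,dz_j\le\eta^{-1}J_j(t_{j-1})^\eta .
\end{equation}
The projection $\pi_j$ has rank at most $d$, so $\det C_{j+1}(t_j)\ge2^{-d}\det C_j(t_j)$. The diagonal blocks of $C_{j+1}(0)$ are $C_j(0)-R_j$ and $I+4^{k_j}\int\psi_{z_j}\psi_{z_j}^\top$. Fischer's inequality therefore gives $\det C_{j+1}(0)\le(1+L^24^{k_j})^d\det C_j(0)$. Consequently
\begin{equation}\label{eq:step2}
J_{j+1}(t_j)\le(2+2L^24^{k_j})^dJ_j(t_j).
\end{equation}
Insert the factor $J_n(t_n)^\eta\ge1$ on the left of \eqref{eq:det}. Integrate over $z_n,\dots,z_1$ in this order, using \eqref{eq:step1} and \eqref{eq:step2} alternately. As $J_1(t_0)=e^\cI$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
Let $\xi_1,\xi_2,\dots$ be independent standard Gaussian vectors in $\R^d$, independent of the filtration. Given $\bz$, $\bk$ and $b_1,\dots,b_n$, put
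\[
\Phi=(\phi,2^{k_1}\psi_{z_1},\dots,2^{k_n}\psi_{z_n}),\qquad
Y^s=X^s(\Phi)+(0,\xi_1,\dots,\xi_n).
\]
For $(\by,y_1,\dots,y_n)\in\R^N\times\R^{dn}$ define
\[
G_{\bz,\bk}=2^{-n}\sum_{(i_j,l_j)_{j\le n}}\Big(\prod_j\partial_{\Phi_{i_j}(z_j)}\partial_{\Phi_{l_j}(z_j)}\Big)
\Big[G(\by)\prod_j(b_j^{(k_j)})_{i_jl_j}\big(2^{-k_j}y_j+v_{z_j}(\by)\big)\Big],
\]
and set $\cT_n(\bz;b_1,\dots,b_n)=\sum_\bk\E G_{\bz,\bk}(Y^0)$.

\paragraph{(i) The bound on each term.}
Let $s\le t_n$. Define $\cL:\cY_n\to\R^{N+dn}$ by $\cL(h,y)=(\int_{\Gamma\cap\{t>t_n\}}\phi h,\,y)$. By A1, $\Phi(z)=\cL\Theta_n(z)$ for all $z\in D$ with $t(z)\ge t_n$. Conditionally on $\cF_s$, the vector $Y^s$ is Gaussian. Its covariance is
\[
(0\oplus I)+\int_{t>s}\Phi\Phi^\top
\ \ge\ \cL\Big(I+\int_{D\cap\{t>t_n\}}\Theta_n\Theta_n^*\Big)\cL^*
\ \ge\ \sum_j\cL R_j\cL^*,
\]
where we used that the $\psi_{z_j}$ vanish on $\Gamma$, and then \eqref{eq:share}. So $Y^s$ has the conditional law of
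\[
Y'+\sum_j2^{-1/2}\cL C_j(t_j)^{1/2}g_j,
\]
where $Y',g_1,\dots,g_n$ are independent and $g_j$ is standard Gaussian in the range of $\pi_j$.

By A2, $\Theta_n(z_j)=\Theta_{j-1}(z_j)$. A shift of $Y^s$ by $\Phi_i(z_j)$ is therefore a shift of $g_j$ by $\sqrt2a_{j,i}$, where $a_{j,i}$ is the $i$-th column of $a_j$. Gaussian integration by parts replaces the two derivatives attached to $z_j$ by the factor
\[
2\big(\langle g_j,a_{j,i}\rangle\langle g_j,a_{j,l}\rangle-\langle a_{j,i},a_{j,l}\rangle\big).
\]
Its $L^1$ norm is at most $4|a_{j,i}||a_{j,l}|$, and the factors for different $j$ are independent. Summing over the indices,
\begin{equation}\label{eq:ibp}
\big|\E[G_{\bz,\bk}(Y^s)\mid\cF_s]\big|\le\|G\|_\infty\prod_j2d\,|a_j|^2\|b_j^{(k_j)}\|_\infty .
\end{equation}
Take $\eta=\gamma/(4d)$. By Lemma~\ref{lem:lp} and \eqref{eq:det}, the bounds \eqref{eq:terms} hold with
\[
w_n=\sum_\bk\prod_j2dC_12^{-\gamma k_j}|a_j|^2,\qquad
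M=\frac{2dC_1}{\eta}\sum_{k\ge0}2^{-\gamma k}(2+2L^24^k)^{d\eta}<\infty .
\]

\paragraph{(ii) The expansion.}
Now let $b_j=B(z_j,\cdot)$ and $E_n=\sum_\bk\int_{D_n}\E G_{\bz,\bk}(Y^{t_n})\,d\bz$. Then $E_0=\E G(X(\phi))$, and \eqref{eq:ibp} gives $|E_n|\le2^{-n}e^\cI\|G\|_\infty$.

Apply Lemma~\ref{lem:ito} to $G_{\bz,\bk}$ with $s=t_n$, and call the new point $z_{n+1}$. Substitute A3 for $SS^\top-I$ and expand $B(z_{n+1},\cdot)$ by Lemma~\ref{lem:lp}, using $\xi_{n+1}$. By A2, the argument of $B$ is unchanged when $X$ is replaced by $X^{t_{n+1}}$. Again by A2, the function $2^{-k_{n+1}}y_{n+1}+v_{z_{n+1}}(\by)$ is constant along all the directions attached to $z_1,\dots,z_{n+1}$, since these points have times $\ge t_{n+1}$. The new factor can thus be moved inside all the derivatives, and
\[
E_n=\int_{D_n}\cT_n\,d\bz+E_{n+1}+E_{n+1}' ,
\]
where $E'_{n+1}$ contains $e(z_{n+1})$ in place of $B$. This matrix is $\cF_{t_{n+1}}$--measurable. The argument for \eqref{eq:ibp}, with $n+1$ points and $s=t_{n+1}$, gives $|E'_{n+1}|\le2^{-n}M\varepsilon e^\cI\|G\|_\infty$. The same bounds justify the exchanges of sums and integrals. Summing over $n$ completes the proof.
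\end{proof}

\subsection{Equations with nearly additive noise}\label{sec:nearly}
Let $T=4^{-m_0}\le1$ with $m_0$ an integer. Let $\sigma_0$ be a continuous deterministic matrix field on $[0,T]\times\T$ with $|\sigma_0|,|\sigma_0^{-1}|\le L$. From now on $M$ is the constant of Theorem~\ref{thm:series} for the bound $\|p_z\sigma_0\|_2\le CL$. Let $B(z,y)$ be symmetric and uniformly continuous, with $\|B\|_{C^\gamma}\le1/(2M)$. A \emph{$B$--solution} is a continuous field of the form
\begin{equation}\label{eq:Z}
Z(z)=\int p_z\sigma_0S\,dW,
\end{equation}
with $S$ predictable and $SS^\top(z)=I+B(z,Z(z))$.

For $\bar m>m_0$, divide $[0,T)\times\T$ into half-open boxes of duration $4^{-\bar m}$ and width $2^{-\bar m}$. Let $[z]$ be the initial left corner of the box containing $z$. The \emph{scheme} of level $\bar m$ is defined step by step by \eqref{eq:Z} with
\[
S(z)=\big(I+B([z],Z([z]))\big)^{1/2}.
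\]

\begin{corollary}\label{cor:scheme}
All $B$--solutions have the same law. The finite dimensional distributions of the scheme converge to those of any $B$--solution as $\bar m\to\infty$.
\end{corollary}
\begin{proof}
Take $D=[0,T)\times\T$ and $\Gamma=(1,2]\times\T$, extending the noise if necessary. Take $\psi_z=p_z\sigma_0$, $v_z=0$ and $N=1$. Given points $z^i$ and vectors $\theta^i\in\R^d$, let $\phi=\sum_i(\theta^i)^\top p_{z^i}\sigma_0$ on $D$. Let $\phi=e_1^\top$ on $\Gamma$, where $e_1$ is a unit vector, and $\phi=0$ elsewhere. Then A1 holds with $\kappa_z\equiv e_1\phi(z)$. The variable $X(\phi)$ is $\sum_i\langle\theta^i,Z(z^i)\rangle$ plus an independent standard Gaussian.

Condition A3 holds with $\varepsilon=0$ for a $B$--solution. For the scheme it holds with $\varepsilon\to0$, by \eqref{eq:kernel} and the uniform continuity of $B$. Theorem~\ref{thm:series} with $G=\cos$ and $G=\sin$ now identifies the characteristic functions.
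\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solutions}]
We use three standard facts. First, without drift, a bounded continuous noise coefficient, which may depend on $z$, admits a weak solution by compactness \cite{GG,Sh}. Second, a well--posed martingale problem on a Polish space defines a Markov family, and the problem stopped on leaving an open set has a unique solution. Third, existence together with uniqueness of the stopped problems for a countable open cover implies uniqueness. For the last two see \cite[Sections~4.4 and~4.6]{EK}.

Consider first $f=0$ and $\sigma_n=\sigma\circ\pr_n$. This coefficient is globally H\"older and has a bounded inverse. For $c\in\cE$ let
\[
\sigma^c(x,y)=\sigma_n\big(c(x)+\pr_\delta(y-c(x))\big).
\]
If $u$ solves the equation with coefficient $\sigma^c$, then $u-e^{t\partial_x^2}u_0$ is a $B$--solution on $[0,1]$ with $\sigma_0=\sigma_n(c)$. Here $|B|\le C\delta^\beta$, and the $\beta$--H\"older seminorm of $B$ is at most $C$. For $\gamma<\beta$ the H\"older seminorms satisfy
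\begin{equation}\label{eq:interp}
[b]_\gamma\le(2\|b\|_\infty)^{1-\gamma/\beta}[b]_\beta^{\gamma/\beta},
\end{equation}
so Corollary~\ref{cor:scheme} applies when $\delta$ is small. Conditioning at integer times, the equation with $\sigma^c$ is well--posed. It agrees with the equation with $\sigma_n$ on the ball of radius $\delta$ around $c$, and countably many such balls cover $\cE$. Hence the equation with $\sigma_n$ is well--posed. By Girsanov's theorem it remains so after adding the bounded drift $f\circ\pr_n$.

Let $Z$ be the stochastic convolution in this equation and $Z^*=\sup_{t\le1}\|Z(t)\|$. By \eqref{eq:sup} and H1, the moments of $Z^*$ are bounded uniformly in $n$ and $u_0$. Until $\|u\|$ reaches $n$, the difference $v=u-Z$ solves $\partial_tv=\partial_x^2v+f(v+Z)$. By H3,
\[
(\partial_t-\partial_x^2)|v|^2\le-2\lambda|v|^2+2K(1+Z^*)^q
\]
almost everywhere. The maximum principle gives $\|v(t)\|^2\le e^{-2\lambda t}\|u_0\|^2+2K(1+Z^*)^q$ for $t\le1$. This excludes explosion as $n\to\infty$, which proves well--posedness and (b). Statement (a) is uniqueness of the stopped problem for the process $(t,u(t))$.
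\end{proof}

\section{Spectral gap for the stochastic heat system}\label{sec:gap}
We return to \eqref{eq:she} and take $V(u)=\|u\|$.

\begin{theorem}\label{thm:main}
Assume H1--H3, with any $d\ge1$ and $\beta\in(0,1]$.
\begin{itemize}
\item[(i)] For every $\alpha\in(0,\beta/2)$ and $R>0$ there is $C$ such that, for all $t>0$ and $\|u_0\|,\|u_0'\|\le R$,
\[
\TV(P_t(u_0,\cdot),P_t(u_0',\cdot))\le C(t\wedge1)^{-1/2}\|u_0-u_0'\|^\alpha .
\]
In particular $\cP_t$ is strong Feller.
\item[(ii)] There is a unique invariant probability measure $\mu_*$. There are $C,c>0$ such that, for all $t\ge0$ and all Borel $F$ with $\|F\|_V<\infty$,
\[
\|\cP_tF-\mu_*(F)\|_V\le Ce^{-ct}\|F-\mu_*(F)\|_V .
\]
In particular $\TV(P_t(u_0,\cdot),\mu_*)\le C(1+\|u_0\|)e^{-ct}$.
\end{itemize}
\end{theorem}

The main step is to show that a change of the noise coefficient at early times is barely visible in the state at time $T$, even though it may make the laws of the paths mutually singular.

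\begin{proposition}\label{prop:memory}
There are $\delta_0,C>0$, depending only on $d,\gamma,L$, with the following property. In the setting of Section~\ref{sec:nearly}, let $T\le1/16$, let $Z$ be a $B$--solution and let $Z'$ be a $B'$--solution. Suppose that $\|B\|_{C^\gamma},\|B'\|_{C^\gamma}\le\delta_0$ and that $B=B'$ for $t\ge3T/4$. Then
\[
\TV(\Law Z(T),\Law Z'(T))\le CT^{-1/2}\|B-B'\|_{C^\gamma}.
\]
\end{proposition}

\begin{proof}
A \emph{cell} of level $m\ge m_0$ is a set
\[
Q=[T-4^{-m},T-4^{-m-1})\times[i2^{-m},(i+1)2^{-m}),
\]
and its size is $\ell_Q=2^{-m}$. The cells partition $[0,T)\times\T$. Two distinct cells are \emph{adjacent} if their closures meet. Each cell is adjacent to at most $8$ others, whose levels differ from its own by at most one. All remaining cells, and the line $\{t=T\}$, are at $\varrho$--distance at least $\ell_Q/4$ from $Q$.

\paragraph{Reduction to a finite problem.}
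It suffices to compare the expectations of $F(Z(T))$, where $|F|\le1$ and $F$ is a $C_b^\infty$ function of the values at finitely many dyadic points. By Corollary~\ref{cor:scheme} we may replace both solutions by their schemes, provided the bound is uniform in $\bar m$. We may also set both coefficients to zero on the last time step, since this changes $Z(T,x)$ by $O(2^{-\bar m/2})$ in $L^2$.

The coefficients now live on the finitely many cells of level less than $\bar m$, and each of these cells is a union of boxes. The scheme is a finite recursion which needs no continuity in $z$. Mollifying in $y$ does not increase the H\"older norms, so we may assume $B(z,\cdot),B'(z,\cdot)\in C_b^\infty$.

Finally, $B$ and $B'$ differ only on the $T^{-1/2}$ cells of level $m_0$. Changing these one at a time, we may assume that they differ on a single such cell $Q_0$. We then have to prove the bound $C\|B-B'\|_{C^\gamma}$.

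\paragraph{Expansion in clusters.}
Let $\mathcal Q$ be the set of cells of level less than $\bar m$, other than $Q_0$. For $\cS\subset\mathcal Q$, set both coefficients to zero outside the cells of $\cS\cup\{Q_0\}$, and let $H(\cS)$ be the resulting difference $\E F(Z(T))-\E F(Z'(T))$. By M\"obius inversion, $H(\mathcal Q)=\sum_{\mathcal A\subset\mathcal Q}\hat H(\mathcal A)$, where
\[
\hat H(\mathcal A)=\sum_{\cS\subset\mathcal A}(-1)^{|\mathcal A\setminus\cS|}H(\cS).
\]
Group the sets $\mathcal A$ by the connected component $\cD$ of $Q_0$ in $\mathcal A\cup\{Q_0\}$. Put $\cD'=\cD\setminus\{Q_0\}$, and let $\mathcal O$ consist of the cells of $\mathcal Q$ that are neither in $\cD$ nor adjacent to it. The sets with component $\cD$ are exactly the unions of $\cD'$ with a subset of $\mathcal O$. Summing over these subsets gives
\begin{equation}\label{eq:cluster}
H(\mathcal Q)=\sum_{\cD\ni Q_0\text{ connected}}\Delta_\cD,\qquad
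\Delta_\cD=\sum_{\cS\subset\cD'}(-1)^{|\cD'\setminus\cS|}H(\cS\cup\mathcal O).
\end{equation}
Fix $\cD$. Let $D$ be the union of its cells. Let the corridor $\Gamma$ be the union of all other cells adjacent to $\cD$, and let $O$ be the rest of $[0,T)\times\T$. Every scheme occurring in $\Delta_\cD$ has $S=I$ on $\Gamma$ and the same coefficient $B$ on $O$. We now verify Assumption~A for these schemes.

\paragraph{Proof of A1.}
For $Q\in\cD$ choose a smooth $\chi_Q$ with values in $[0,1]$, equal to $1$ within distance $\ell_Q/16$ of $Q$ and to $0$ beyond distance $\ell_Q/8$, obtained by parabolic scaling from a fixed function. Put $\zeta=\prod_{Q\in\cD}(1-\chi_Q)$ and $\tilde\zeta=(\partial_t-\partial_x^2)\zeta$. Then $\zeta=0$ near $D$, while $\zeta=1$ near $O$ and near $\{t=T\}$. On a cell $Q\subset\Gamma$ only adjacent cells contribute to the product. Hence, on $Q$,
\begin{equation}\label{eq:zeta}
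|\tilde\zeta|\le C\ell_Q^{-2},\qquad|\partial_x\zeta|\le C\ell_Q^{-1},\qquad
\varrho(\cdot,D)\ge\ell_Q/32\ \text{ where }\partial_x\zeta\ne0 .
\end{equation}
For $z\in D$ and $z'\in\Gamma$ define the control
\[
\kappa_z(z')=\sigma_0(z')^{-1}\sigma_0(z)\big[\tilde\zeta(z')\,p_{z'}(z)-2\partial_x\zeta(z')\,\partial_{x'}p_{z'}(z)\big].
\]
The function $z'\mapsto\zeta(z')p_{z'}(z)$ is smooth and vanishes for $t'\le t(z)$. The bracket is its image under the heat operator, and it vanishes outside $\Gamma$. By Duhamel's formula, for every point $w\in[0,T]\times\T$,
\begin{equation}\label{eq:control}
\zeta(w)p_w(z)\sigma_0(z)=\int_\Gamma p_w(z')\sigma_0(z')\kappa_z(z')\,dz' .
\end{equation}
Let $w$ range over the corners of the boxes, including those at time $T$. Define $\phi$ by stacking the blocks
\[
\phi^w=p_w\sigma_0\,(\mathbf 1_\Gamma+\zeta(w)\mathbf 1_D).
\]
Then \eqref{eq:control} is the identity in A1. The kernel $\kappa$ is bounded and vanishes for $t'\le t(z)$, so A1 holds.

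\paragraph{Proof of A2 and A3.}
For $\by=(\by_w)_w$ define, by recursion on the time of $w$,
\[
\Xi_w(\by)=\int_Op_w(z)\sigma_0(z)\big(I+B([z],\by_{[z]}+\Xi_{[z]}(\by))\big)^{1/2}\,W(dz).
\]
The square root is constant on each box. The integral is thus a finite sum of its entries multiplied by Gaussian variables which depend only on the noise in $O$. For fixed values of these variables, $\Xi_w$ is a $C_b^\infty$ function of the $\by_{w'}$ with $t(w')<t(w)$.

Let $Y_w=\int\phi^wS\,dW$. Whenever $z\in O$ lies before the last time step we have $\zeta([z])=1$, and on the last time step $B=0$. Induction on the time of $w$ therefore shows that $\int_Op_w\sigma_0S\,dW=\Xi_w(Y)$, and that
\begin{equation}\label{eq:split}
Z(w)=Y_w+\Xi_w(Y)+(1-\zeta(w))\int_Dp_w\sigma_0S\,dW .
\end{equation}
Condition on the noise in $O$, which is independent of the noise in $D\cup\Gamma$. For $z\in D$ set
\[
\psi_z=\mathbf 1_Dp_{[z]}\sigma_0,\qquad v_z(\by)=\by_{[z]}+\Xi_{[z]}(\by).
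\]
These satisfy A2. Since $\phi$ and $\psi_z$ vanish on $O$, we may put $S=I$ and a fresh noise there without changing $X(\phi)=Y$ or $X(\psi_z)$. As $\zeta([z])=0$, \eqref{eq:split} reads $Z([z])=X(\psi_z)+v_z(X(\phi))$. This is A3 with $\varepsilon=0$, for the coefficient of the scheme evaluated at $[z]$.

As $\zeta=1$ at time $T$, \eqref{eq:split} also shows that $F(Z(T))=G(X(\phi))$ with $G\in C_b^\infty$ and $|G|\le1$. The data $G,\phi,\psi,v$ are the same for all the schemes in $\Delta_\cD$.

\paragraph{The cost of the control.}
We claim that
\begin{equation}\label{eq:cost}
\cI\le C_2|\cD|,\qquad C_2=C_2(d,L).
\end{equation}
For nonnegative trace class operators $A,A'$ and $c\ge1$ we have
\begin{equation}\label{eq:logdet}
\log\det(I+cA+A')\le c\log\det(I+A)+\Tr A' .
\end{equation}
The factors $\sigma_0^{\pm1}$ multiply singular values by at most $L^2$. By \eqref{eq:logdet} it is thus enough to treat $d=1$ and $\sigma_0=1$.

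Choose a point $z_Q$ in every cell. Write $\cK=\cK_1+\cK_2$, where $\cK_1$ has the kernel $\tilde\zeta(z')p_{z_Q}(z)$ for $z'\in Q\subset\Gamma$. A cell has volume at most $\ell_Q^3$, and $\Gamma$ has at most $8|\cD|$ cells. By \eqref{eq:kernel} and \eqref{eq:zeta},
\[
\Tr\cK_2^*\cK_2\le C\sum_{Q\subset\Gamma}\ell_Q^3\big(\ell_Q^{-4}\ell_Q+\ell_Q^{-2}\ell_Q^{-1}\big)\le C|\cD| .
\]
Moreover $\cK_1^*\cK_1\le CA$, where
\[
A=\sum_{Q\subset D\cup\Gamma}h_Q\otimes h_Q,\qquad h_Q=\ell_Q^{-1/2}\mathbf 1_Dp_{z_Q}.
\]
Now $\det(I+A)$ is the Gram determinant of the vectors $\hat h_Q=h_Q\oplus e_Q$, where $(e_Q)$ is an auxiliary orthonormal family. Take a spanning tree of the cells of $D\cup\Gamma$, rooted at $Q_0$. For $Q\ne Q_0$ with parent $Q'$, replace $\hat h_Q$ by $\hat h_Q-(\ell_{Q'}/\ell_Q)^{1/2}\hat h_{Q'}$. This triangular substitution preserves the Gram determinant. By \eqref{eq:kernel}, the new vector has squared length at most
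\[
\ell_Q^{-1}\|p_{z_Q}-p_{z_{Q'}}\|_2^2+3\le C .
\]
The root vector has bounded length as well, because $\ell_{Q_0}=\sqrt T$. Hadamard's inequality gives $\det(I+A)\le C^{9|\cD|}$. Since $\cK^*\cK\le2\cK_1^*\cK_1+2\cK_2^*\cK_2$, the claim \eqref{eq:cost} follows from \eqref{eq:logdet}.

\paragraph{Summation over clusters.}
Suppose $\delta_0\le1/(4M)$. Expand every conditional expectation in $\Delta_\cD$ by Theorem~\ref{thm:series}, and take the alternating sum at fixed $n$ and $\bz$. If some cell of $\cD$ contains none of the $z_j$, the terms cancel in pairs. Otherwise $n\ge|\cD|$, and by multilinearity only $\cS=\cD'$ contributes. What remains is $\cT_n$ evaluated on $B$ minus $\cT_n$ evaluated on $B'$.

Replace one argument at a time, use \eqref{eq:terms} and \eqref{eq:cost}, and average over the noise in $O$. This gives
\begin{align*}
|\Delta_\cD|&\le e^{C_2|\cD|}\|B-B'\|_{C^\gamma}\sum_{n\ge|\cD|}nM^n\delta_0^{n-1}\\
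&\le2Me^{C_2|\cD|}(2M\delta_0)^{|\cD|-1}\|B-B'\|_{C^\gamma}.
\end{align*}
A connected set of $k$ cells containing $Q_0$ is traced out by a walk of $2k-2$ steps from $Q_0$, so there are at most $64^k$ such sets. If $128Me^{C_2}\delta_0\le1/2$, the sum \eqref{eq:cluster} is at most $C\|B-B'\|_{C^\gamma}$, uniformly in $F$, $\bar m$ and $T$.
\end{proof}

It remains to connect \eqref{eq:she} with a nearly additive equation. This is done by a generalised coupling with a deterministic control $g$.

\begin{lemma}\label{lem:coupling}
Let $T,\delta\in(0,1]$, let $g$ be bounded and Borel, and suppose that $U(z)=e^{t\partial_x^2}u_0(x)+\int p_zg$ satisfies $|U|\le R$ on $[0,T]\times\T$. Let $Z$ be a weak solution of
\begin{equation}\label{eq:aux}
Z(z)=\int p_z\,\sigma(U+\pr_\delta Z)\,dW ,
\end{equation}
and let $\Omega_0=\{\sup_{t\le T}\|Z(t)\|<\delta\}$. Then $\bP(\Omega_0^c)\le C_\delta T$, and
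\begin{align}
\TV\big(P_T(u_0,\cdot),\Law(U(T)+Z(T))\big)&\le C_{R,\delta}\sqrt T\,(1+\|g\|_\infty),\label{eq:c1}\\
P_T\big(u_0,\{u:\|u-U(T)\|<\delta\}\big)&\ge\bP(\Omega_0)^2e^{-C_RT(1+\|g\|_\infty)^2}.\label{eq:c2}
\end{align}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:sup} with $n=5$. Let $\tilde u=U+Z$ and $\tau=T\wedge\inf\{t:\|Z(t)\|\ge\delta\}$. Put
\[
h=\sigma(\tilde u)^{-1}(g-f(\tilde u))\mathbf 1_{t\le\tau},\qquad
\frac{d\bQ}{d\bP}=\exp\Big(-\int h\cdot dW-\frac12\int|h|^2\Big).
\]
By H1--H3, $|h|\le\bar h:=C_R(1+\|g\|_\infty)$. Under $\bQ$ the field $\dot W+h$ is a white noise, and $\tilde u$ solves \eqref{eq:she} with this noise up to time $\tau$. By Theorem~\ref{thm:solutions}(a),
\[
P_T(u_0,\cdot)\ge\bQ(\{\tilde u(T)\in\cdot\}\cap\Omega_0).
\]
Hence the left side of \eqref{eq:c1} is at most $\bQ(\Omega_0^c)+\TV(\bP,\bQ)\le\bP(\Omega_0^c)+2\TV(\bP,\bQ)$. Pinsker's inequality gives $2\TV(\bP,\bQ)\le\sqrt T\,\bar h$, which proves \eqref{eq:c1}. For \eqref{eq:c2}, the Cauchy--Schwarz inequality gives
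\[
\bP(\Omega_0)^2\le\bQ(\Omega_0)\,\E[d\bP/d\bQ]\le\bQ(\Omega_0)e^{T\bar h^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a given $T$, let $\theta(s)=(1-2s/T)_+$.

\paragraph{(i) Continuity in total variation.}
Put $\gamma=\beta-2\alpha$ and $\epsilon=\|u_0-u_0'\|>0$. Let $T\le1/16$ be a power of $1/4$, and define
\[
U(s)=e^{s\partial_x^2}u_0,\qquad U'(s)=U(s)+\theta(s)e^{s\partial_x^2}(u_0'-u_0).
\]
Then $U'(0)=u_0'$, $|U|,|U'|\le R$, $|U-U'|\le\epsilon$, and $U'=U$ after time $T/2$. The control that produces $U'$ is $g=\theta'(s)e^{s\partial_x^2}(u_0'-u_0)$, and $\|g\|_\infty\le2\epsilon/T$.

Let $Z$ and $Z'$ solve \eqref{eq:aux} for $U$ and $U'$ respectively. With $\sigma_0=\sigma(U)$ they are a $B$--solution and a $B'$--solution, where
\[
B(z,y)=\sigma_0(z)^{-1}(\sigma\sigma^\top)(U(z)+\pr_\delta y)\,\sigma_0(z)^{-\top}-I
\]
and $B'$ has $U'$ in place of $U$ in the middle factor. The constant $L$ depends only on $R$ and $\sigma$. By H1 and \eqref{eq:interp},
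\[
\|B\|_{C^\gamma},\|B'\|_{C^\gamma}\le C_R(\delta+\epsilon)^{2\alpha},\qquad\|B-B'\|_{C^\gamma}\le C_R\epsilon^{2\alpha}.
\]
Fix $\delta\le1$ with $C_R(2\delta)^{2\alpha}\le\delta_0$. We may assume $\epsilon\le\delta$, since otherwise the claim holds after enlarging $C$. Apply \eqref{eq:c1} to $U$ and to $U'$, and Proposition~\ref{prop:memory} to $Z$ and $Z'$. As $U(T)=U'(T)$, we obtain
\[
\TV(P_T(u_0,\cdot),P_T(u_0',\cdot))\le C\big(T^{1/2}+T^{-1/2}\epsilon^{2\alpha}\big).
\]
The left side is nonincreasing in $T$ by the Markov property. Choosing $T$ between $(t\wedge1)\epsilon^{2\alpha}/64$ and $(t\wedge1)\epsilon^{2\alpha}/16$ proves (i).

\paragraph{(ii) The sublevel sets of $V$ are small.}
By (i) there is $\delta\le1$ such that $\TV(P_{1/2}(u,\cdot),P_{1/2}(u',\cdot))\le1/2$ whenever $\|u\|,\|u'\|<\delta$. Choose $T\le1/2$ with $C_\delta T\le1/2$. Given $\|u_0\|\le R$, apply \eqref{eq:c2} to $U(s)=\theta(s)e^{s\partial_x^2}u_0$, for which $U(T)=0$ and $\|g\|_\infty\le2R/T$. It gives
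\[
P_T(u_0,\{\|u\|<\delta\})\ge c_R>0 .
\]
Two independent solutions started in $\{V\le R\}$ therefore both lie in this ball at time $T$ with probability at least $c_R^2$. Since $T+1/2\le1$,
\[
\TV(P_1(u_0,\cdot),P_1(u_0',\cdot))\le1-c_R^2/2\qquad\text{for }\|u_0\|,\|u_0'\|\le R .
\]
Together with Theorem~\ref{thm:solutions}(b), this verifies the hypotheses of Theorem~\ref{thm:harris} for $\cP_1$. Let $\mu_*$ be its invariant measure. For every $t$ the measure $\cP_t^*\mu_*$ is also invariant for $\cP_1$, and so equals $\mu_*$. By Theorem~\ref{thm:solutions}(b) the operators $\cP_t$ with $t\le1$ are uniformly bounded for $\|\cdot\|_V$. The estimate at integer times thus extends to all $t\ge0$.
\end{proof}

\begin{remark}
The global bound on $\sigma$ and the inequality in H3 are needed only to exclude explosion and to provide the Lyapunov function. The constants in part (i) and in the small set estimate depend only on the coefficients on a bounded set. No largeness of the dissipation and no smallness of the oscillation of $\sigma$ is required: the small parameter $\delta_0$ is obtained by working on a short time interval.
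\end{remark}

\begin{remark}
It matters that the cost $\cI$ is a log--determinant. The Hilbert--Schmidt norm of the control, which corresponds to the usual Girsanov energy, grows like an inverse power of the size of the smallest cell, because the corridor has to cancel there a field produced at much larger scales. The determinant charges only for the increments of this field from one cell to the next. This is why \eqref{eq:cost} is linear in the number of cells.
\end{remark}

We do not claim that the range $\alpha<\beta/2$ is optimal. H\"older continuity of $\sigma$ is used to make the series defining $M$ converge, and the argument does not cover systems whose noise coefficient is merely continuous.

\end{document}
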